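\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Lipschitz disks and topological regularity]
{Lipschitz disks and topological regularity \\ under an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lytchak and Nagano which recognizes topological manifolds, among locally compact spaces with an upper curvature bound, by their tangent spaces or their spaces of directions. The disjoint disk property is derived from one distance function and the fact that Lipschitz disks have dimension at most two.
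\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
We give a simpler proof of the following theorem of A.~Lytchak and K.~Nagano, \cite[Theorem 1.1]{LN}.

\begin{thm}\label{thm: main}
For a connected, locally compact metric space $X$ with an upper curvature bound, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is a topological manifold.
\item There is a space $T$ of finite topological dimension such that every tangent space $T_xX$ is homeomorphic to $T$.
\item There is a non-contractible space $\Sigma$ such that every space of directions $\Sigma_xX$ is homotopy equivalent to $\Sigma$.
\end{enumerate}
If they hold and $n=\dim X$, then $T$ is homeomorphic to $\R^n$ and $\Sigma$ is homotopy equivalent to $\Sph^{n-1}$.
\end{thm}

Most of the work goes into the next statement. It includes the solution of a problem of F.~Quinn obtained in \cite[Theorem 1.2]{LN}.

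\begin{thm}\label{thm: local}
Let $x$ be a point of a homology $n$-manifold $X$ with an upper curvature bound. Then small punctured balls around $x$ are topological manifolds. If $n\le 3$, or if $\Sigma_xX$ is simply connected, then $x$ is a manifold point as well.
\end{thm}

\subsection{Analogies and differences}
The proof in \cite{LN} starts from the structure theory of strainer maps built in \cite{LN1}. It shows, by induction on the dimension of the fibers, that each fiber of a strainer map has only finitely many non-manifold points. From dimension $5$ on, this finiteness for the smaller fibers is what makes it possible to separate two disks in the larger ones. The extension to Busemann spaces by T.~Fujioka and S.~Gu, \cite{FG}, uses the same topological argument.

Our main observation is that disks can be separated with no information about the non-manifold set. Instead of moving a disk away from that set, we make the \emph{other disk} Lipschitz. Its image then has dimension at most $2$, so for $n\ge5$ it cannot locally separate the level sets of a suitable distance function $f$. This allows us to deform each disk so that it meets the other only in finitely many pieces on which $f$ is constant. We choose different constants for the two disks, and the disks become disjoint. Thus all dimensions $n\ge 5$ are treated at once, with no induction over fibers and no use of the low-dimensional cases.

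So little is then needed about strainer maps that we prove all of it, from convexity and the first variation formula. No result of \cite{LN1} or \cite{LN} is assumed. In particular, the finiteness of exceptional sets, the contractibility of balls in fibers and the homotopy stability of fibers are not needed. Nor do we invoke the theorems of Michael and Ungar, Raymond's theorem on fibers in homology manifolds, Ferry's theorem on fibrations with non-compact fibers, or the shrinking theorems of \cite{CBL} and \cite{BDVW}. Beyond textbook material we use the results quoted in Subsections \ref{subsec: tiny} and \ref{subsec: tools}. All of them enter the proof in \cite{LN} too, except for Brown's theorem, which replaces the much deeper characterization of $\R^n$ by simple connectivity at infinity.

Several ideas are borrowed. Separating disks by flattening them at different heights is the method of R.~Daverman for products with a line, \cite{Dav}; see \cite{HR} for later variants that use images of small dimension. Lemma \ref{lem: loops} is a version of Step 4 in the proof of \cite[Theorem 6.3]{LN}, where the set to be avoided is the non-manifold set. Strainers come from \cite{BGP}. Section \ref{sec: strainer} condenses a part of \cite{LN1}, including the retraction onto fibers by successive approximation, using a definition that shortens the proofs. In dimensions $3$ and $4$ we keep the slicing argument of \cite[Theorems 6.3, 6.5]{LN}, with a direct construction of the fibration. The $3$-dimensional case is originally due to P.~Thurston, \cite{Th}.

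\subsection{Structure of the paper}
Section \ref{sec: prel} lists the tools. Section \ref{sec: simple} shows that each of (1) and (2) implies (3). Strainer maps are the subject of Section \ref{sec: strainer}. Theorem \ref{thm: local} is proved in Section \ref{sec: reg}, with the new argument in Subsection \ref{subsec: ddp}. In Section \ref{sec: tangent} we pass to tangent spaces and complete the proof of Theorem \ref{thm: main}.

\section{Preliminaries}\label{sec: prel}

\subsection{Notations}
Throughout, $X$ is a connected, locally compact space with an upper curvature bound; see \cite{BH} for background. We exclude the trivial case of a single point. We write $d_p=d(p,\cdot)$. The symbols $B_r(x)$, $\bar B_r(x)$, $B_r^*(x)$ and $S_r(x)$ stand for the open ball, the closed ball, the punctured open ball and the metric sphere. The tangent space $T_x=T_xX$ is the Euclidean cone over $\Sigma_x=\Sigma_xX$, and it is $\CAT(0)$. A \emph{disk} is a continuous map defined on the closed unit disk $D\subset\R^2$. Dimension means covering dimension.

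\subsection{Tiny balls}\label{subsec: tiny}
In local arguments we rescale so that the curvature bound is $1$. We call $B_r(x)$ \emph{tiny} if $r<1/100$ and $\bar B_{10r}(x)$ is a compact $\CAT(1)$ space. All balls in $X$ will be taken small enough to be tiny.

In such a ball geodesics are unique, and the point dividing a geodesic in a given ratio is a Lipschitz function of the endpoints and the ratio. The functions $d_p$ are convex and their squares are strictly convex. Hence balls are convex and contractible. By the first variation formula, the derivative of $d_p$ at $y\ne p$ along the geodesic from $y$ to $z$ is $-\cos\angle_y(p,z)$.

By comparison, the geodesic cone over a Lipschitz loop is a Lipschitz disk. Every disk in a ball is therefore a uniform limit of Lipschitz disks: triangulate $D$ finely, and use geodesics on the edges and cones on the triangles. The image of a Lipschitz disk has Hausdorff dimension at most $2$, hence dimension at most $2$, \cite[Chapter VII]{HW}.

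Contraction along geodesics shows that inclusions of concentric punctured balls are homotopy equivalences. By a theorem of L.~Kramer, \cite[Theorem 3.5]{Kr},
\begin{equation}\label{eq: link}
B_r^*(x)\simeq\Sigma_x,\quad\text{and so}\quad H_*(X,X\setminus\{x\})\cong\tilde H_{*-1}(\Sigma_x).
\end{equation}

The following consequence of B.~Kleiner's dimension theory, \cite{Kl}, is needed only to deduce (3) from (2).

\begin{thm}\label{thm: kleiner}
If $\sup_x\dim T_x$ is finite, then some $\Sigma_x$ has non-zero reduced homology.
\end{thm}

\subsection{Homology manifolds and recognition theorems}\label{subsec: tools}
An \emph{ENR} is a locally compact, locally contractible, separable metric space of finite dimension. A \emph{homology $n$-manifold} is an ENR $Y$ with $H_*(Y,Y\setminus\{y\})\cong H_*(\R^n,\R^n\setminus\{0\})$ for all $y\in Y$. For closed $A\subset Y$, Poincar\'e duality identifies $H_j(Y,Y\setminus A;\mathbb Z_2)$ with $\check H_c^{n-j}(A;\mathbb Z_2)$, \cite[Chapter V]{Bre}. The cases $j=0,1$ give:

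\begin{lem}\label{lem: separate}
In a connected homology $n$-manifold, the complement of a closed set of dimension at most $n-2$ is dense and path connected.
\end{lem}

A metric space has the \emph{disjoint disk property} if any two disks in it can be uniformly approximated by disks with disjoint images. Manifolds of dimension at least $5$ have this property. Part (a) below is classical, \cite[Chapter IX]{Wi}. Part (b) is the theorem of R.~Edwards and F.~Quinn, see \cite[Theorem 2.7]{Mio}.

\begin{thm}\label{thm: recog}
A homology $n$-manifold $Y$ is a topological manifold if
\begin{enumerate}
\item[(a)] $n\le2$, or
\item[(b)] $n\ge5$ and $Y$ is connected, contains a manifold point and has the disjoint disk property.
\end{enumerate}
\end{thm}

For $n=3,4$ we use the $3$-dimensional Poincar\'e conjecture, proved by G.~Perelman (see \cite{MT}), and the following bundle theorem. It combines \cite{DH} with the approximation theorems of \cite{J2}, \cite{J3}; see \cite[Theorems 1.1--1.4]{Fe}.

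\begin{thm}\label{thm: bundle}
Let $m\in\{2,3\}$. A proper Hurewicz fibration of an ENR over an open interval, whose fibers are closed topological $m$-manifolds, is a locally trivial fiber bundle.
\end{thm}

The last tool is due to M.~Brown, \cite{Bro}.

\begin{thm}\label{thm: brown}
The union of an increasing sequence of open subsets, each homeomorphic to $\R^n$, is homeomorphic to $\R^n$.
\end{thm}

\subsection{Extension of geodesics}
The following facts are known, see \cite[Theorem 1.5]{LS} and \cite[Section 5]{LN1}; the embedding used for (b) goes back to V.~Berestovskii. We include the short proofs. The continuous map $\log_x$ sends a point $y$ near $x$ to the vector in $T_x$ with length $d(x,y)$ and the direction of the geodesic $xy$.

\begin{lem}\label{lem: basic}
Assume that no space of directions of $X$ is contractible, and let $O=B_r(x)$ be tiny.
\begin{enumerate}
\item[(a)] Every geodesic in $O$ extends in both directions up to $S_{2r}(x)$.
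\item[(b)] $O$ has finite dimension.
\item[(c)] For $t<r$, the map $\log_x$ sends $\bar B_t(x)$ onto the closed $t$-ball around the vertex of $T_x$. It changes distances in $\bar B_t(x)$ by at most $o(t)$, as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that a geodesic cannot be prolonged beyond its endpoint $y$. Take a point $p$ on it in a small punctured ball $B_s^*(y)$. The geodesics from $p$ to the points of $B_s^*(y)$ miss $y$, so they contract $B_s^*(y)$. This contradicts \eqref{eq: link}. The claim follows by compactness.

(b) Cover $S_{2r}(x)$ by balls $B_r(a_1),\dots,B_r(a_N)$ centered on it. Given $y\ne z$ in $O$, extend $yz$ beyond $z$ to $a\in S_{2r}(x)$. For some $i$ we have $d_{a_i}(a)<r<d_{a_i}(z)$, and convexity gives $d_{a_i}(z)<d_{a_i}(y)$. So $(d_{a_1},\dots,d_{a_N})$ is injective on $O$ and embeds its compact subsets in $\R^N$.

(c) The directions to the points of $S_{2r}(x)$ form a compact subset of $\Sigma_x$, which is dense by (a). This gives surjectivity. For $a,b\in S_{2r}(x)$, consider the comparison angle at $x$ between the points of $xa$ and $xb$ at distance $t$ from $x$. As $t\to0$, these continuous functions of $(a,b)$ decrease to the continuous function $\angle_x(a,b)$. By Dini's theorem they converge uniformly. By (a) and monotonicity, angles and comparison angles at $x$ differ by $o(1)$ for all pairs in $\bar B_t(x)\setminus\{x\}$. Now apply the law of cosines.
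\end{proof}

\section{Simple implications}\label{sec: simple}

Let $U_1\subset U_2\subset U_3\subset U_4$ be spaces such that the inclusions $U_1\to U_3$ and $U_2\to U_4$ are homotopy equivalences. Then $U_2\to U_3$ has a right and a left homotopy inverse, so it is a homotopy equivalence. We use this remark twice.

\begin{lem}\label{lem: 1to3}
If $x$ has a neighborhood homeomorphic to $\R^n$, then $\Sigma_x\simeq\Sph^{n-1}$.
\end{lem}

\begin{proof}
Apply the remark to four nested sets which are alternately punctured metric balls and punctured coordinate balls around $x$, and use \eqref{eq: link}.
\end{proof}

\begin{lem}\label{lem: 2to3}
In Theorem \ref{thm: main}, condition (2) implies condition (3).
\end{lem}

\begin{proof}
Two points $x,y\in X$ give two cone structures on $T$. Call a non-empty compact set $K\subset T$ an $x$-star if it is invariant under the dilations of $T_x$ with factors in $[0,1]$. Every compact set lies in an $x$-star. The complement of an $x$-star deformation retracts radially onto the complement of any large open ball around the vertex of $T_x$. Hence it is homotopy equivalent to $\Sigma_x$, and inclusions between such complements are homotopy equivalences. The same holds for $y$.

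Apply the remark to the complements of four nested sets which are alternately $x$-stars and $y$-stars. We obtain $\Sigma_x\simeq\Sigma_y$. By Theorem \ref{thm: kleiner}, this common homotopy type is not that of a point.
\end{proof}

\section{Strainer maps}\label{sec: strainer}

In this section no space of directions of $X$ is contractible. We fix a tiny ball $O$, and set $N=\dim O$ and $\delta=\frac1{8(N+1)}$. On $\R^k$ we use the norm $|w|=\sum|w_i|$.

\subsection{Retractions onto fibers}

\begin{defn}
Let $V\subset O$ be an open ball and $0\le k\le N+1$. A map $F=(d_{p_1},\dots,d_{p_k}):V\to\R^k$ with $p_i\in O\setminus V$ is a \emph{$k$-strainer map} if there are points $q_i\in O\setminus V$ such that
\begin{enumerate}
\item[(S1)] each $d_{p_i}+d_{q_i}$ is $\delta$-Lipschitz on $V$;
\item[(S2)] $|\cos\angle_y(p_i,p_j)|\le3\delta$ for all $y\in V$ and $i\ne j$.
\end{enumerate}
For $k=0$ this is the constant map.
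\end{defn}

\begin{lem}\label{lem: retraction}
Let $F:V\to\R^k$ be a $k$-strainer map and $z\in V$. There are open balls $V'\subset V$ around $z$ and $J\subset\R^k$ around $F(z)$, and a continuous map $R:V'\times J\to V$, such that
\begin{equation}\label{eq: R}
F(R(y,w))=w,\qquad d(R(y,w),y)\le2\,|w-F(y)|.
\end{equation}
If $k=1$, then $R$ can be chosen Lipschitz.
\end{lem}

\begin{proof}
Differentiating (S1) along the geodesic $yp_j$ and using (S2), we find $|\cos\angle_y(q_i,p_j)|\le4\delta$ for $i\ne j$. By (S1), the derivative of $d_{p_i}$ towards $q_i$ lies in $[1-\delta,1]$. So, when a point of $V$ moves with unit speed towards $q_i$ or $p_i$, the velocity of its $F$-image differs from the basis vector $e_i$, respectively from $-e_i$, by at most $4k\delta\le\frac12$.

Given $(y,w)$, put $a=w-F(y)$. Starting at $y$, move for $i=1,\dots,k$ in turn by the distance $|a_i|$, towards $q_i$ if $a_i\ge0$ and towards $p_i$ otherwise. The endpoint $\Phi_w(y)$ is continuous in $(y,w)$, and
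\[
d(\Phi_w(y),y)\le|a|,\qquad |w-F(\Phi_w(y))|\le\tfrac12|a|.
\]
Under iteration of $\Phi_w$ the total distance travelled is at most $2|a|$. Hence, for $(y,w)$ near $(z,F(z))$, all moves take place in a compact subset of $V$, and the iterates converge uniformly to a map $R$ satisfying \eqref{eq: R}.

For $k=1$ there is a more direct choice. For small $|s|$, let $\sigma_y(s)$ be the point at distance $|s|$ from $y$, on $yq_1$ if $s\ge0$ and on $yp_1$ otherwise. It is Lipschitz in $(y,s)$, and $F(\sigma_y(s))$ increases in $s$ with speed at least $\frac12$. So the solution $s(y,w)$ of $F(\sigma_y(s))=w$ is Lipschitz, and we take $R(y,w)=\sigma_y(s(y,w))$.
\end{proof}

By \eqref{eq: R}, we have $R(y,F(y))=y$, and $F$ is open. Since $R(z,\cdot)$ embeds $J$ in $O$, every $k$-strainer map has $k\le N$.

\begin{cor}\label{cor: fiber}
Every non-empty fiber $\Pi$ of a $k$-strainer map $F$ is an ENR. If $O$ is a homology $n$-manifold, then $\Pi$ is a homology $(n-k)$-manifold.
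\end{cor}

\begin{proof}
Let $z\in\Pi$, and translate $\R^k$ so that $F(z)=0$. Composing the geodesic contraction to $z$ with $R(\cdot,0)$ shows that $\Pi$ is locally contractible at $z$. So $\Pi$ is an ENR.

Consider the maps
\[
\alpha(y)=(R(y,0),F(y)),\qquad\beta(u,w)=R(u,w)
\]
between neighborhoods of $z$ in $X$ and of $(z,0)$ in $\Pi\times\R^k$. Near these points, $\beta\alpha$ and $\alpha\beta$ are joined to the identity by the homotopies
\[
y\mapsto R\bigl(R(y,sF(y)),F(y)\bigr),\qquad
(u,w)\mapsto\bigl(R(R(u,sw),0),w\bigr),
\]
where $0\le s\le1$. All these maps commute with the projections to $\R^k$ and restrict to the identity over $0$. So they send only the base point to the base point. Therefore
\[
H_*(X,X\setminus\{z\})\cong H_*(\Pi\times\R^k,(\Pi\times\R^k)\setminus\{(z,0)\}),
\]
and the right side is $H_{*-k}(\Pi,\Pi\setminus\{z\})$ by the K\"unneth formula.
\end{proof}

\subsection{Extension properties}

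\begin{lem}\label{lem: extension}
Let $F:V\to\R^k$ be a $k$-strainer map and let $\Pi$ be its fiber through $z\in V$. There is $r>0$ such that $(F,d_z)$ is a $(k+1)$-strainer map on some ball around each point $y\in\Pi\cap B_r^*(z)$.
\end{lem}

\begin{proof}
\emph{Condition} (S1). Set $\lambda=\delta/20$ and $t=d(z,y)$. Extend $zy$ to a point $q$ with $d(z,q)=2t$. The function $h=d_z+d_q-2t$ is convex and non-negative.

Let $u\in B_{2\lambda t}(y)$. The images of $z,y,q$ under $\log_z$ lie on one ray of the cone $T_z$. Together with $\log_zu$, they are thus isometric to four points $(0,0)$, $(t,0)$, $(2t,0)$, $(t+a,b)$ of the Euclidean plane. If $t$ is small, then Lemma \ref{lem: basic}(c) gives $|a|,|b|\le3\lambda t$ and
\begin{align*}
h(u)&\le\sqrt{(t+a)^2+b^2}+\sqrt{(t-a)^2+b^2}-2t+o(t)\\
&\le 2b^2/t+o(t)\le20\lambda^2t.
\end{align*}
This holds uniformly in $y$ and $u$, and determines $r$. Given $u\ne v$ in $B_{\lambda t}(y)$, extend $uv$ beyond $v$ by the length $\lambda t$. Convexity yields
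\[
\frac{h(v)-h(u)}{d(u,v)}\le\frac{20\lambda^2t}{\lambda t}=\delta .
\]
So $d_z+d_q$ is $\delta$-Lipschitz near $y$.

\emph{Condition} (S2). For $u$ near $y$, let $\xi$ and $\eta$ be the derivatives at $u$ of $d_{p_i}$ and $d_{q_i}$ along the geodesic $uz$. Put $c=(d_{p_i}(z)-d_{p_i}(u))/d(u,z)$. Convexity and (S1) give
\[
\xi\le c,\qquad\eta\le\delta-c,\qquad\xi+\eta\ge-\delta .
\]
Hence $c-2\delta\le\xi\le c$. Since $F(y)=F(z)$, we have $|c|\le\delta$ for $u$ close to $y$. Then $|\cos\angle_u(p_i,z)|=|\xi|\le3\delta$.
\end{proof}

\begin{cor}\label{cor: dense}
Every open ball in $O$ contains a manifold point.
\end{cor}

\begin{proof}
Among the $k$-strainer maps defined on balls inside the given one, choose $F$ with $k$ maximal. By Lemma \ref{lem: extension}, the fibers of $F$ are discrete. Two points of a fiber $F^{-1}(w)$ which lie close to a given point $z$ are joined by a path in that fiber, namely the image of a geodesic under $R(\cdot,w)$. So they coincide. Thus $F$ is injective near $z$, and being open it is a chart.
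\end{proof}

\section{Topological regularity}\label{sec: reg}

In this section $X$ is a homology $n$-manifold. By \eqref{eq: link}, the results of Section \ref{sec: strainer} apply to it.

\subsection{Disjoint disk property}\label{subsec: ddp}
Let $n\ge5$, and let $f$ be a $1$-strainer map defined near some point. By Lemma \ref{lem: retraction}, there are a ball $V$ around this point, an open interval $J\supset f(V)$ and a Lipschitz map $R$ on $V\times J$ satisfying \eqref{eq: R}. We will show that $V$ is a manifold. Call a path or a disk \emph{horizontal} if $f$ is constant on it.

\begin{lem}\label{lem: loops}
Let $A\subset V$ be compact with $\dim A\le2$, and let $B_{5\rho}(z)\subset V$. Put $U=B_\rho(z)\setminus A$ and $W=B_{5\rho}(z)\setminus A$. Then every loop in $U$ lies in the normal subgroup of $\pi_1(W)$ generated by the horizontal loops of $W$.
\end{lem}

\begin{proof}
The sets $U$ and $W$ are connected by Lemma \ref{lem: separate}. Let $\pi:\tilde W\to W$ be the regular covering defined by this normal subgroup, and let $G$ be its deck group. Put $\tilde U=\pi^{-1}(U)$ and $h=f\circ\pi$. For $a,b\in\tilde U$, write $a\sim b$ if they are joined by a path in $\tilde W$ on which $h$ is constant.

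\emph{Step 1}: If $a,b\in\tilde U$ and $h(a)=h(b)=t$, then $a\sim\tau b$ for exactly one $\tau=\tau(a,b)\in G$.

Apply $R(\cdot,t)$ to the geodesic from $\pi(a)$ to $\pi(b)$. This moves points by less than $4\rho$, so it joins $\pi(a)$ to $\pi(b)$ in $f^{-1}(t)\cap B_{5\rho}(z)$. By Corollary \ref{cor: fiber}, this set is a homology $(n-1)$-manifold. Since $\dim A\le2\le(n-1)-2$, Lemma \ref{lem: separate} provides such a path which misses $A$. Lifting it gives $\tau$. Uniqueness holds because horizontal loops lift to loops.

\emph{Step 2}: The function $\tau(a,b)$ is locally constant on its domain.

It is enough to show that $a\sim b$ implies $a'\sim b'$ for all nearby pairs with $h(a')=h(b')=t'$. Take a horizontal path in $W$ whose lift joins $a$ to $b$. Add short geodesics at its ends to get a path $c$ whose lift joins $a'$ to $b'$. On $c$, the function $f$ is close to $t'$. By \eqref{eq: R}, the horizontal path $R(c,t')$ is close to $c$ and has the same endpoints. So it is homotopic to $c$ in $W$ relative to the endpoints, and $a'\sim b'$.

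\emph{Step 3}: Loops in $U$ lift to loops.

The set $I=f(U)$ is an open interval. Lifting the arcs $t\mapsto R(y,t)$, we obtain a section $\sigma:I'\to\tilde U$ of $h$ near any point of $I$. By Steps 1 and 2, the map
\[
a\mapsto\bigl(h(a),\tau(a,\sigma(h(a)))\bigr)
\]
identifies the part of the quotient $Q=\tilde U/{\sim}$ over $I'$ with $I'\times G$; its inverse is induced by $(t,\tau)\mapsto\tau\sigma(t)$. Thus $Q\to I$ is a covering, and it is trivial since $I$ is an interval.

Suppose that a loop $\gamma$ in $U$ lifts to a path from $a$ to $\tau a$. The image of this path in $Q$ covers the loop $f\circ\gamma$, so it is closed. Hence $a\sim\tau a$, and $\tau=1$ by Step 1.
\end{proof}

\begin{lem}\label{lem: flatten}
Let $A\subset V$ be compact with $\dim A\le2$, and let $\Lambda\subset\R$ be finite. Every disk $\varphi$ in $V$ can be uniformly approximated by disks $\psi$ in $V$ with $\psi(D)=K\cup H$, where
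\begin{itemize}
\item $K$ is compact and disjoint from $A$;
\item $H$ is a finite union of images of horizontal Lipschitz disks, and $f(H)\cap\Lambda=\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho$ be so small that $V$ contains the $25\rho$-neighborhood of $\varphi(D)$. Triangulate $D$ so that the image of every triangle has diameter less than $\rho/3$. By Lemma \ref{lem: separate}, we can move the images of the vertices off $A$ by less than $\rho/3$, and join the new endpoints of each edge $vv'$ in $B_{2\rho/3}(\varphi(v))\setminus A$. This defines $\psi$ on the $1$-skeleton.

Let $\Delta$ be a triangle and $z\in\varphi(\Delta)$. Then $\psi(\partial\Delta)\subset B_\rho(z)\setminus A$. By Lemma \ref{lem: loops}, we can extend $\psi$ to $\Delta$ with finitely many holes removed, with values in $W=B_{5\rho}(z)\setminus A$, so that the boundary of each hole is sent to a horizontal loop.

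Let $c$ be one of these loops, at level $t$. Choose a geodesic polygon $c'$ close to $c$ and a level $t'\notin\Lambda$ close to $t$. Then $R(c',t')$ is close to $c$, hence homotopic to it in $W$. The geodesic cone over $c'$ with vertex $z$ lies in $B_{5\rho}(z)$. Its image under $R(\cdot,t')$ is a horizontal Lipschitz disk in $B_{25\rho}(z)$ with boundary $R(c',t')$. Fill the hole with the homotopy, followed by this disk.

Let $H$ be the union of the images of all these horizontal disks, and let $K$ be the image of the closure of the rest of $D$. Since $\psi(\Delta)\subset B_{25\rho}(z)$, the distance between $\psi$ and $\varphi$ is at most $26\rho$.
\end{proof}

\begin{prop}\label{prop: high}
The ball $V$ is a topological manifold.
\end{prop}

\begin{proof}
By Corollary \ref{cor: dense} and Theorem \ref{thm: recog}(b), it suffices to separate two given disks $\varphi_1,\varphi_2$ in $V$. We may assume that $\varphi_1$ is Lipschitz. Lemma \ref{lem: flatten}, with $A=\varphi_1(D)$ and $\Lambda=\emptyset$, approximates $\varphi_2$ by a disk with image $K_2\cup H_2$, where $K_2\cap\varphi_1(D)=\emptyset$.

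The set $H_2$ is compact of dimension at most $2$, and $f(H_2)$ is finite. Apply Lemma \ref{lem: flatten} to $\varphi_1$ with $A=H_2$ and $\Lambda=f(H_2)$. If the approximation is close enough, its image $K_1\cup H_1$ still misses $K_2$. The set $K_1$ misses $H_2$ by construction. Finally, $H_1$ misses $H_2$ because they lie on different levels.
\end{proof}

\subsection{Dimensions three and four}

\begin{prop}\label{prop: low}
Let $z$ be a point in a fiber $\Pi$ of a $k$-strainer map $F$, where $m=n-k$ is $3$ or $4$. For small $r$, the set $\Pi\cap B_r(z)$ is homeomorphic to an open cone with vertex $z$ over a closed $(m-1)$-manifold $M$. If $m=3$, then $\Pi$ is a topological manifold.
\end{prop}

\begin{proof}
Choose $r$ as in Lemma \ref{lem: extension}, with $\bar B_r(z)$ in the domain of $F$. Put $Y=\Pi\cap B_r^*(z)$. By Corollary \ref{cor: fiber}, $Y$ is a non-empty ENR. The map $g=d_z:Y\to(0,r)$ is proper.

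Fix $t_0\in g(Y)$. Apply Lemma \ref{lem: retraction} to $(F,d_z)$, keeping the value of $F$ fixed. This covers the compact fiber $g^{-1}(t_0)$ by open sets $Y_1,\dots,Y_l\subset Y$ and provides continuous maps $R_j(y,t)\in Y$, defined for $y\in Y_j$ and $t$ near $t_0$, with
\[
g(R_j(y,t))=t,\qquad d(R_j(y,t),y)\le2|t-g(y)|.
\]
Choose continuous functions $\lambda_j\ge0$ with compact supports in $Y_j$ and with sum $1$ near the fiber. For an open interval $I\ni t_0$, a point $y\in g^{-1}(I)$ and $t\in I$, set $y_0=y$ and
\[
y_j=R_j\bigl(y_{j-1},\,g(y_{j-1})+\lambda_j(y)(t-g(y))\bigr),
\]
where $y_j=y_{j-1}$ if $\lambda_j(y)=0$. The total displacement is at most $2|t-g(y)|$. So, if $I$ is short, $S(y,t)=y_l$ is well defined and continuous. It satisfies $g(S(y,t))=t$ and $S(y,g(y))=y$.

Any homotopy $h_s$ in $I$ with an initial lift $\tilde h_0$ is now lifted by $S(\tilde h_0,h_s)$. Hence $g$ is a Hurewicz fibration over $I$. Moreover, $g(Y)$ is open as well as closed in $(0,r)$, so $g$ is onto.

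Let $m=3$. The fibers of $g$ are closed surfaces, by Corollary \ref{cor: fiber} and Theorem \ref{thm: recog}(a). By Theorem \ref{thm: bundle}, $g$ is a bundle over $(0,r)$, hence a projection $M\times(0,r)\to(0,r)$. Adding the point $z$ gives the open cone over $M$. The local homology of $\Pi$ at $z$ forces $M=\Sph^2$, so $z$ is a manifold point of $\Pi$.

Let $m=4$. The case just settled, applied to $(F,d_z)$, shows that the fibers of $g$ are closed $3$-manifolds. Theorem \ref{thm: bundle} gives the cone structure as before.
\end{proof}

\subsection{The local theorem}

\begin{proof}[Proof of Theorem \ref{thm: local}]
For $n\le2$ use Theorem \ref{thm: recog}(a). For $n=3,4$ apply Proposition \ref{prop: low} with $k=0$. This settles $n=3$. For $n=4$, a small ball $B_r(x)$ is the open cone over a closed $3$-manifold $M$, so $B_r^*(x)$ is a manifold. By \eqref{eq: link}, $M\simeq\Sigma_x$. If $\Sigma_x$ is simply connected, then $M$ is homeomorphic to $\Sph^3$ by the Poincar\'e conjecture, and $x$ is a manifold point.

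Let $n\ge5$. By Lemma \ref{lem: extension} with $k=0$, the function $d_x$ is a $1$-strainer map near every point of a small punctured ball $B_r^*(x)$. By Proposition \ref{prop: high}, $B_r^*(x)$ is a manifold.

Assume that $\Sigma_x$ is simply connected. Let $\varphi$ be a disk in $B_r(x)$ and let $0<\epsilon<r$. Triangulate $D$ so finely that the union $P$ of the triangles meeting $\varphi^{-1}(x)$ is mapped into $B_\epsilon(x)$. The other triangles meet $P$ in a subcomplex which is mapped into $B_\epsilon^*(x)$. This punctured ball is simply connected by \eqref{eq: link}. So we can redefine $\varphi$ on $P$, relative to the subcomplex, with values in $B_\epsilon^*(x)$.

Thus any two disks in $B_r(x)$ can be pushed slightly into the manifold $B_r^*(x)$, and separated there. By Theorem \ref{thm: recog}(b), $B_r(x)$ is a manifold.
\end{proof}

\section{Tangent spaces}\label{sec: tangent}

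\subsection{Local homology}
The next lemma is an instance of the stability of homology manifolds under controlled convergence, which goes back to E.~Begle, \cite{Beg}; compare \cite[Lemma 3.3]{LN}. We prove it directly.

\begin{lem}\label{lem: tangent}
If $X$ is a topological $n$-manifold, then $T=T_x$ is locally compact and has the local homology of $\R^n$ at every point $v$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: 1to3}, we may use Lemma \ref{lem: basic}. Let $C$ be the closed unit ball around the vertex of $T$, and let $C_t$ be $\bar B_t(x)$ with the metric $d/t$. Given $\epsilon>0$, for small $t$ the map $L=\frac1t\log_x:C_t\to C$ is a continuous surjection which changes distances by less than $\epsilon$. In particular, $C$ is compact and $T$ is locally compact.

We construct an approximate inverse of $L$. Cover $C$ by finitely many balls $B_\epsilon(L(y_j))$ and take a subordinate partition of unity $\lambda_j$. For $u\in C$, let $E(u)\in C_t$ be the minimum point of $\sum_j\lambda_j(u)\,d_{y_j}^2$. It is unique by strict convexity, and hence continuous in $u$ by compactness. If $u=L(y)$, then all $y_j$ with $\lambda_j(u)>0$ are $2\epsilon$-close to $y$. So the minimum is at most $4\epsilon^2$, and $E(u)$ is $2\epsilon$-close to one of these $y_j$. Thus $EL$ moves points by at most $4\epsilon$, and $LE$ by at most $5\epsilon$. Geodesics give equally short homotopies of these maps to the identity.

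After a dilation, $v$ has distance less than $\frac12$ from the vertex. Choose $y\in L^{-1}(v)$. For $i\ge1$ put $s_i=2^{-i-1}$ and
\[
P_i=H_*(C,C\setminus\bar B_{s_i}(v)),\qquad Q_i=H_*(C_t,C_t\setminus\bar B_{s_i}(y)).
\]
The direct limit of the groups $P_i$ is $H_*(T,T\setminus\{v\})$. Closed balls are contractible. So, by excision and duality in the orientable manifold $B_t(x)$, each $Q_i$ is isomorphic to $H_*(\R^n,\R^n\setminus\{0\})$, and the natural maps $Q_i\to Q_{i+1}$ are isomorphisms.

By taking $\epsilon$ small, we obtain from $L$ and $E$ an arbitrarily long finite sequence
\[
Q_1\to P_2\to Q_3\to P_4\to\dots\to Q_{2l+1}
\]
in which any two consecutive arrows compose to the natural map. Hence the arrows leaving the groups $Q_i$ are injective, and those entering them are surjective. It follows that the image $I_i$ of $P_{2i}\to P_{2i+2}$ is isomorphic to $H_*(\R^n,\R^n\setminus\{0\})$, and that the natural map $I_i\to I_{i+1}$ is an isomorphism. These two statements do not involve $t$, so they hold for all $i$. Passing to the direct limit proves the lemma.
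\end{proof}

\subsection{The conclusion}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Each of (1) and (2) implies (3), by Lemmas \ref{lem: 1to3} and \ref{lem: 2to3}.

Assume (3). By Corollary \ref{cor: dense}, $X$ has a manifold point, of dimension $n$ say. By Lemma \ref{lem: 1to3}, $\Sigma\simeq\Sph^{n-1}$. By \eqref{eq: link} and Lemma \ref{lem: basic}(b), all tiny balls are homology $n$-manifolds. As $\Sph^{n-1}$ is simply connected for $n\ge4$, Theorem \ref{thm: local} gives (1).

Assume (1), with $\dim X=n$, and let $x\in X$. By Lemma \ref{lem: tangent}, \eqref{eq: link} and Lemma \ref{lem: basic}(b), the tiny balls of the $\CAT(0)$ space $T_x$ are homology $n$-manifolds. The space of directions at its vertex is $\Sigma_x\simeq\Sph^{n-1}$. By Theorem \ref{thm: local}, the vertex has a bounded open neighborhood $U$ homeomorphic to $\R^n$. For large $\lambda$, the dilates $U\subset\lambda U\subset\lambda^2U\subset\cdots$ exhaust $T_x$. By Theorem \ref{thm: brown}, $T_x$ is homeomorphic to $\R^n$. This proves (2).
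\end{proof}

\end{document}
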